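\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ms}{\mu^{\star}}
\newcommand{\mh}{\widehat{\mu}}
\newcommand{\tauh}{\widehat{\tau}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\pen}{pen}
\newcommand{\penK}{\pen_{\mathrm{KCP}}}
\newcommand{\penW}{\pen_{W}}

\title{Minimal Penalties and Exact Oracle Constants\\ for Kernel Change-point Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
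\maketitle

\begin{abstract}
We sharpen the oracle inequality of \citet{ACH} for kernel change-point detection (KCP). Their boundedness assumption is replaced by a sub-Gaussian one with parameter $\sigma^2$. We show that KCP satisfies an oracle inequality when the combinatorial term of its penalty has coefficient $C\sigma^2$ with $C>1$, that it can fail for every $C\le1$, and that the best leading constant is $\max\{1,1/(C-1)\}$. The combinatorial term can moreover be replaced by the total variation of the logarithms of the segment lengths. The resulting estimator has leading constant arbitrarily close to one for every $C>1$, loses no logarithmic factor on balanced segmentations, and adaptively approaches the minimax risk, including its constant.
\end{abstract}

\section{Introduction}

Multiple change-point detection asks for a partition of a time series into stretches of constant distribution. The KCP procedure of \citet{ACH}, which builds on \citet{HC}, maps the data into a Hilbert space through a kernel $k$ and minimizes a penalized least-squares criterion there. Its main guarantee is their Theorem~2. Suppose that $k(X_i,X_i)\le M^2$, and that every segmentation with $D$ segments is penalized by at least
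\[
\frac{L_1M^2}{n}\Bigl[\log\binom{n-1}{D-1}+D\Bigr],
\]
where their proof gives $L_1\approx118$. Then the risk is at most twice the best trade-off between risk and penalty, up to a deviation term. This paper determines how small the penalty can be and what the leading constant is.

\paragraph{Related work}
For real Gaussian data with variance $\sigma^2$, oracle inequalities follow from the theory of \citet{BM01,BM07}. Its union bound over segmentations requires a coefficient larger than $2\sigma^2$ in front of $\log\binom{n-1}{D-1}$. \citet{Leb} selected the coefficient $2\sigma^2$ by simulation. \citet{Sorba} obtained partial results on the minimal penalty for this problem; see the survey of \citet{Arlot}. The minimax risk over signals with $D\ge3$ pieces is known to be of order $\sigma^2D\log(\e n/D)/n$ \citep[see][]{GHZ}. \citet{Akakpo} removes the logarithm, but only allows dyadic segmentations.

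Penalties that depend on the segment lengths $n_\ell$ were used by \citet{ZS} and by \citet{VFLR}. The latter work is the closest to ours. It obtains optimal detection and localization with a penalty based on $\sum_\ell\log(n/n_\ell)$, and finds the multiplier below which spurious change-points appear. That penalty is of order $D\log D$ on a regular segmentation. Localization by KCP itself is studied by \citet{GA}.

Finally, the usual oracle inequalities for $\ell_0$-penalized least squares put a constant larger than one in front of the approximation error, and the constant one is obtained by aggregation \citep{RT}. \citet{GHZ} raise the question of the constant one for the related isotonic problem.

\paragraph{Main contributions}
First, we prove an oracle inequality for every penalty above a threshold that is much smaller than the one of \citet{ACH}, with unbounded kernels allowed (Theorem~\ref{thm.oracle}). For KCP, the range of the coefficient of $\log\binom{n-1}{D-1}$ and the leading constant are both optimal (Theorem~\ref{thm.minpen}). With the Gaussian kernel, for instance, the critical coefficient is $1/2$. Above four times the critical value, the approximation error appears with constant exactly one.

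Second, we introduce a penalty based on $\sum_\ell|\log(n_{\ell+1}/n_\ell)|$. It can be minimized over all segmentations in quadratic time, and it is of order $D$ when neighbouring segments have comparable lengths. It yields the exact asymptotic minimax constant, for Gaussian noise and for every bounded kernel (Theorem~\ref{thm.minimax}). To our knowledge this constant is new even for real Gaussian data.

Third, both upper bounds rest on one uniform deviation inequality (Proposition~\ref{pro.main}). It shows that the quadratic noise term pays only for half of the usual entropy, and that the linear term pays for almost none of it.

\paragraph{Outline}
Sections~\ref{sec.pb} and~\ref{sec.algo} describe the problem and the procedures. The results are stated in Section~\ref{sec.theory}, and the upper bounds are proved in Section~\ref{sec.proofs}. Section~\ref{sec.conclusion} lists what remains open. Lower bounds and auxiliary proofs are in the appendices.

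\paragraph{Notation.}
Intervals are sets of consecutive integers, $(a,b]=\{a+1,\dots,b\}$, and $|I|$ is the cardinality of $I$. We write $x_+=\max\{x,0\}$.

\section{The change-point problem}\label{sec.pb}

We observe independent variables $X_1,\dots,X_n$ in a measurable space $\mathcal X$. Let $k$ be a positive semidefinite kernel on $\mathcal X$, with separable reproducing kernel Hilbert space $\cH$ and feature map $\Phi(x)=k(x,\cdot)$. We assume $\E\,k(X_i,X_i)<\infty$ and set
\[
Y_i=\Phi(X_i),\qquad \ms_i=\E Y_i,\qquad \eps_i=Y_i-\ms_i .
\]
The space $\cH^n$ has the norm $\|f\|^2=\sum_i\|f_i\|^2$, and the risk of $f\in\cH^n$ is $\cR(f)=\|f-\ms\|^2/n$.

A segmentation is a sequence of integers $\tau=(0=\tau_0<\dots<\tau_D=n)$. Its change-points are $\tau_1,\dots,\tau_{D-1}$, and its $D_\tau=D$ segments are $I_\ell=(\tau_{\ell-1},\tau_\ell]$, with lengths $n_\ell$. The set of all segmentations is $\cT_n$. We denote by $F_\tau\subset\cH^n$ the space of sequences that are constant on each segment, by $\Pi_\tau$ the orthogonal projection onto $F_\tau$, and we let $\mh_\tau=\Pi_\tau Y$.

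\section{Penalized segmentation with kernels}\label{sec.algo}

\subsection{Two penalties}

Given $\pen:\cT_n\to\R$, we consider any
\begin{equation}\label{eq.tauh}
\tauh\in\operatorname*{argmin}_{\tau\in\cT_n}\Bigl\{\frac1n\|Y-\mh_\tau\|^2+\pen(\tau)\Bigr\}.
\end{equation}
Define the \emph{imbalance} of a segmentation by
\[
W(\tau)=\sum_{\ell=1}^{D_\tau-1}\Bigl|\log\frac{n_{\ell+1}}{n_\ell}\Bigr| .
\]
The KCP penalty and the new penalty are
\[
\penK(\tau)=\frac1n\Bigl[c_1\log\binom{n-1}{D_\tau-1}+c_2D_\tau\Bigr],
\qquad
\penW(\tau)=\frac1n\bigl[c_1W(\tau)+c_2D_\tau\bigr].
\]
To compare them, bound each term of $W(\tau)$ by $\log\max\{n_\ell,n_{\ell+1}\}$. These maxima sum to at most $2(n-1)$. For $D=D_\tau\ge2$, Jensen's inequality gives
\begin{equation}\label{eq.W}
W(\tau)\le(D-1)\log\frac{2(n-1)}{D-1}\le\log\binom{n-1}{D-1}+D .
\end{equation}
The bound is nearly attained when long and very short segments alternate. In contrast, $W(\tau)=0$ for segments of equal length.

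\subsection{Computational complexity}

Let $\mathrm{cost}(s,t)$ be the residual sum of squares on $(s,t]$. It is available in constant time from the cumulative sums of the Gram matrix. Let $F(s,t)$ be $n$ times the best value of the criterion with $\penW$, over segmentations of $(0,t]$ whose last segment is $(s,t]$. Then $F(0,t)=\mathrm{cost}(0,t)+c_2$ and
\[
F(s,t)=\mathrm{cost}(s,t)+c_2+\min_{0\le r<s}\Bigl\{F(r,s)+c_1\Bigl|\log\frac{t-s}{s-r}\Bigr|\Bigr\}.
\]
For fixed $s$, the running minima of $F(r,s)\pm c_1\log(s-r)$ give this minimum for all $t$ in $O(n)$ operations. Hence $\tauh$ is computed in $O(n^2)$ time and space from the Gram matrix.

\section{Theoretical analysis}\label{sec.theory}

\subsection{Notation and assumptions}

For an interval $I$, let $S_I=\sum_{i\in I}\eps_i$ and $T_I=\|S_I\|^2/|I|$. Our assumption is that, for some $0<\sigma^2\le V<\infty$ and for all $i$, $h\in\cH$, intervals $I$ and $x\ge0$,
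\begin{equation}\label{SG}\tag{\textbf{SG}}
\E\,\e^{\langle h,\eps_i\rangle}\le\e^{\sigma^2\|h\|^2/2}
\qquad\text{and}\qquad
\P\bigl(\sqrt{T_I}>\sqrt V+\sigma\sqrt{2x}\bigr)\le\e^{-x}.
\end{equation}
The noise may be heteroscedastic. The following examples are checked in Appendix~\ref{app.classical}.

\begin{example}\label{ex.bounded}
If $k(X_i,X_i)\le M^2$ a.s., as in \citet{ACH}, then \eqref{SG} holds with $\sigma^2=V=M^2$. For a bounded nonconstant kernel, it holds with $V=2\sigma^2$ and
\[
\sigma^2=\sigma_k^2:=\tfrac14\sup_{x,x'}\|\Phi(x)-\Phi(x')\|^2 .
\]
For the Gaussian and Laplace kernels on $\R^d$, $\sigma_k^2=1/2$.
\end{example}

\begin{example}\label{ex.gauss}
If the $\eps_i$ are Gaussian with covariance operators $\Sigma_i$, then \eqref{SG} holds with $\sigma^2=\max_i\|\Sigma_i\|_{\mathrm{op}}$ and $V=\max_i\operatorname{tr}\Sigma_i$.
\end{example}

\begin{example}\label{ex.real}
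If $\cH=\R$, the first condition in \eqref{SG} implies the second with $V=2\sigma^2$.
\end{example}

We write
\[
B(\tau)=\|\ms-\Pi_\tau\ms\|^2,\qquad Q(\tau)=\|\Pi_\tau\eps\|^2,\qquad Z(\tau)=\langle\ms-\Pi_\tau\ms,\eps\rangle,
\]
and $p(\tau)=n\pen(\tau)$. Expanding the squares shows that $n\cR(\mh_\tau)=B(\tau)+Q(\tau)$ and that $\tauh$ minimizes
\begin{equation}\label{eq.Psi}
\Psi(\tau)=B(\tau)-Q(\tau)+2Z(\tau)+p(\tau).
\end{equation}

\subsection{A uniform deviation inequality}

\begin{proposition}\label{pro.main}
For every $\eta\in(0,1)$ there is $L_\eta\ge1$, depending only on $\eta$, with the following property. Under \eqref{SG}, there is a deterministic map $\tau\mapsto\tau'$ from $\cT_n$ to itself such that
\begin{equation}\label{eq.prune}
D_{\tau'}\le D_\tau,\qquad B(\tau')\le B(\tau)+L_\eta\sigma^2D_\tau,\qquad W(\tau')\le W(\tau)+L_\eta D_\tau .
\end{equation}
Moreover, for every $y\ge0$, with probability at least $1-\e^{-y}$, all $\tau\in\cT_n$ satisfy
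\begin{equation}\label{eq.main}
|Z(\tau)|\le r(\tau)\qquad\text{and}\qquad Q(\tau)\le\sigma^2\bigl[W(\tau)-W(\tau')\bigr]+r(\tau),
\end{equation}
where $r(\tau)=\eta\bigl[B(\tau)+\sigma^2W(\tau)\bigr]+L_\eta(VD_\tau+\sigma^2y)$.
\end{proposition}

The segmentation $\tau'$ is obtained by merging the segments of $\tau$ that fit only noise. A plain union bound would give $2\sigma^2\log\binom{n-1}{D_\tau-1}$ as the main term for $Q(\tau)$. The reason for the gain of a factor two is that isolating one large fluctuation takes two change-points, but only one free location.

\subsection{Oracle inequalities}

For $C>1$, let $\kappa(C)=\max\{1,1/(C-1)\}$.

\begin{theorem}\label{thm.oracle}
Let $C>1$ and $\delta>0$. There is $L$, depending only on $(C,\delta)$, such that under \eqref{SG} and for every $y\ge0$, each of the following holds with probability at least $1-\e^{-y}$, for every $\tauh$ satisfying \eqref{eq.tauh}.
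\begin{enumerate}
\item[(a)] If $\pen(\tau)\ge n^{-1}[C\sigma^2W(\tau)+LVD_\tau]$ for all $\tau$, then
\begin{equation}\label{eq.oracle}
\cR(\mh_{\tauh})\le\bigl(\kappa(C)+\delta\bigr)\inf_{\tau\in\cT_n}\bigl\{\cR(\Pi_\tau\ms)+\pen(\tau)\bigr\}+\frac{L\sigma^2y}{n}.
\end{equation}
\item[(b)] If $\pen=\penW$ with $c_1=C\sigma^2$ and $c_2\ge LV$, then \eqref{eq.oracle} holds with $1+\delta$ in place of $\kappa(C)+\delta$.
\item[(c)] If $C>4$ and $\pen=\penK$ with $c_1=C\sigma^2$ and $c_2\ge LV$, then
\[
\cR(\mh_{\tauh})\le\inf_{\tau\in\cT_n}\bigl\{\cR(\Pi_\tau\ms)+L\pen(\tau)\bigr\}+\frac{L\sigma^2y}{n}.
\]
\end{enumerate}
\end{theorem}

By \eqref{eq.W}, part (a) covers $\penK$ with $c_1=C\sigma^2$ and $c_2\ge(L+C)V$. Since $\cR(\Pi_\tau\ms)\le\cR(\mh_\tau)$, taking $\sigma^2=V=M^2$, $C=2$ and $\delta=1$ recovers Theorem~2 of \citet{ACH}, up to the values of the numerical constants $L_1$ and $83$ in that statement.

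Part (b) also improves the order of the bound. If neighbouring lengths of $\tau$ differ by a factor of at most $R$, then $\penW(\tau)\le(c_1\log R+c_2)D_\tau/n$, with no logarithm of $n$ or $D_\tau$. In Example~\ref{ex.gauss}, the trace multiplies only $D_\tau$, and the logarithmic terms involve only the operator norm.

\subsection{Optimality}

We first consider KCP, in two settings.
\begin{itemize}
\item[(S1)] The kernel is linear on $\R$, the means are arbitrary, and the $\eps_i$ are i.i.d.\ with a fixed nondegenerate law. Here $\sigma^2\in(0,\infty]$ is the smallest constant such that $\E\,\e^{t\eps_1}\le\e^{\sigma^2t^2/2}$ for all $t$.
\item[(S2)] The kernel is arbitrary, and the $X_i$ have arbitrary laws on two fixed points $x_\pm$. Here $2\sigma=\|\Phi(x_+)-\Phi(x_-)\|>0$.
\end{itemize}
In both settings, \eqref{SG} holds with $V=2\sigma^2$ when $\sigma<\infty$.

\begin{theorem}\label{thm.minpen}
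In (S1) or (S2), let $\pen=\penK$ with fixed $c_1\ge0$ and $c_2>0$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] If $c_1<\sigma^2$, there are an i.i.d.\ sequence $(X_i)$ and $c>0$ such that $\P(\cR(\mh_{\tauh})\ge c)\to1$.
\item[(b)] Let $\sigma<\infty$ and $c_1=C\sigma^2$ with $1\le C<2$. Let $\kappa>0$ satisfy $\kappa(C-1)<1$, where the left side is a product. There are $c>0$ and distributions with one change-point such that, with probability tending to one,
\[
\cR(\mh_{\tauh})\ge\kappa\inf_{\tau\in\cT_n}\bigl\{\cR(\mh_\tau)+\pen(\tau)\bigr\}+\frac{c\log n}{n}.
\]
\end{enumerate}
\end{theorem}

Thus KCP satisfies an oracle inequality for some $c_2$ if and only if $c_1>\sigma^2$. The critical value is $\sigma_k^2$ for a bounded kernel, uniformly over distributions. In (S1) it is the sub-Gaussian constant, which may exceed the variance, and no $c_1$ works if the noise is not sub-Gaussian. A leading constant below one is impossible (see the end of Appendix~\ref{app.minimax}), so $\kappa(C)$ is optimal for all $C>1$.

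Both $\kappa(C)$ and $C\kappa(C)$ are minimized at $C=2$. The best guarantee for KCP is therefore obtained at twice the minimal coefficient. This agrees with the slope heuristics and with the value chosen by \citet{Leb}.

We now compare with all estimators. Consider either the \emph{Gaussian model}, where $X_i\sim\mathcal N(\ms_i,\sigma^2)$ and $k$ is linear, or the \emph{kernel model}, where $k$ is a fixed bounded kernel, $\sigma=\sigma_k>0$, and the laws of the $X_i$ are arbitrary. Let $\Theta_n(D,w)$ be the set of distributions in the model such that $\ms\in F_\tau$ for some $\tau$ with $D_\tau\le D$ and $W(\tau)\le w$.

\begin{theorem}\label{thm.minimax}
Let $(n,D,w)$ vary so that $D\ge3$ is odd, $w\le(D-1)\log\frac{2n}{D-1}$ and $w/D\to\infty$. In both models,
\[
\inf_{\mh}\ \sup_{\Theta_n(D,w)}\E\,\cR(\mh)=(1+o(1))\,\frac{\sigma^2w}{n}.
\]
For every $\gamma>0$, there are $c_1,c_2$ depending only on $(\sigma,\gamma)$ such that the maximal risk of $\mh_{\tauh}$ with $\penW$ is at most $(1+\gamma+o(1))\sigma^2w/n$.
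\end{theorem}

For the largest allowed $w$, the constraint on $W$ is void by \eqref{eq.W}. Hence the minimax risk over all signals with at most $D$ pieces is
\[
(1+o(1))\,\frac{\sigma^2(D-1)\log(n/D)}{n}
\]
whenever $n/D\to\infty$ and $D\ge3$ is odd. By monotonicity in $D$, the same holds for any parity when $D\to\infty$.

\section{Main proofs}\label{sec.proofs}

\subsection{Outline}

We first split $\{1,\dots,n\}$ into deterministic cells on which $\ms$ is almost constant. A segment that crosses a cell boundary is tied to one of few known points, so its noise is negligible. A segment inside a cell has a small linear term. Its quadratic term is controlled by counting approximate positions, at a precision proportional to its length. Approximating intervals on grids adapted to their length is standard for scan statistics \citep{DS,ADH}. The new points are the joint count for a whole segmentation (Lemma~\ref{lem.count}) and its comparison with $\tau'$.

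Call a variable $\zeta\ge0$ \emph{standard} if $\P(\zeta>x)\le\e^{-x}$ for all $x\ge0$. For an interval $A$, let $T_A^*=\max_{I\subset A}\|S_I\|^2/|A|$, the maximum being over intervals, and let $T^*_\emptyset=0$. The next lemma is proved in Appendix~\ref{app.lemma}.

\begin{lemma}\label{lem.basic}
Assume \eqref{SG}. Let $A$ be an interval and $\beta>0$. In each of (i)--(iii), $\zeta$ is some standard variable that depends only on $(\eps_i)_{i\in A}$.
\begin{enumerate}
\item[(i)] $T_A\le(1+\beta^{-1})V+2(1+\beta)\sigma^2\zeta$.
\item[(ii)] $T_A^*\le240(V+\sigma^2\zeta)$.
\item[(iii)] Given $a\in A$ and deterministic $h_i\in\cH$, all intervals $I$ with $a\in I\subset A$ satisfy
\[
\Bigl|\sum_{i\in I}\langle h_i,\eps_i\rangle\Bigr|\le\beta\sum_{i\in I}\|h_i\|^2+\beta^{-1}\sigma^2(2+\zeta).
\]
\item[(iv)] With probability at least $1-\e^{-x}$, a sum of at most $D$ independent standard variables is at most $(1+\beta)[x+D\log(1+\beta^{-1})]$. For $\beta=1$, this is at most $2(x+D)$.
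\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition~\ref{pro.main}}

Fix $\gamma\in(0,1/2]$. In this subsection $c$ denotes numerical constants and $L$ denotes constants depending only on $\gamma$; both may change from line to line. We write $D=D_\tau$, and we call a quantity \emph{negligible} if it is at most
\[
c\gamma\bigl[B(\tau)+\sigma^2W(\tau)\bigr]+L(VD+\sigma^2y).
\]
Let $\bar\mu_I$ be the average of $\ms$ on $I$, and set
\[
B_I=\sum_{i\in I}\|\ms_i-\bar\mu_I\|^2,\qquad Z_I=\sum_{i\in I}\langle\ms_i-\bar\mu_I,\eps_i\rangle .
\]
Then $B(\tau)$, $Q(\tau)$ and $Z(\tau)$ are the sums of $B_I$, $T_I$ and $Z_I$ over the segments of $\tau$. Since $B_I=\min_{f}\sum_{i\in I}\|\ms_i-f\|^2$, the map $I\mapsto B_I$ is nondecreasing and superadditive. For every $f\in\cH$,
\begin{equation}\label{eq.Z}
Z_I=\sum_{i\in I}\langle\ms_i-f,\eps_i\rangle-\langle\bar\mu_I-f,S_I\rangle .
\end{equation}

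\subsubsection{Cells and the map $\tau\mapsto\tau'$}

Let $\lambda=\sigma^2/\gamma^2$. Among the segmentations whose segments $J$ all satisfy $B_J\le\lambda$, fix one, $\rho$, with the fewest segments. Its segments are the \emph{cells}. For every $\tau$,
\begin{equation}\label{eq.rho}
D_\rho\le D+2B(\tau)/\lambda .
\end{equation}
Indeed, cut a segment $I$ of $\tau$ from left to right into maximal pieces $J$ with $B_J\le\lambda$. On the union of two consecutive pieces, this quantity exceeds $\lambda$. By superadditivity, there are at most $1+2B_I/\lambda$ pieces.

A segment of $\tau$ is \emph{inner} if it is contained in a cell, and \emph{crossing} otherwise. A cell is \emph{occupied} if it contains an inner segment. An occupied cell $J$ consists of a part $J^-$, a run of consecutive inner segments, and a part $J^+$. Each of $J^\pm$ is empty or lies in the adjacent crossing segment.

To define $\tau'$, merge the run of each occupied cell into one segment. Then extend this segment by $\lfloor|J^-|/2\rfloor$ points to the left and $\lfloor|J^+|/2\rfloor$ points to the right. Its length is between $|J|/3$ and $|J|$, and every crossing segment keeps at least half of its points. Clearly
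\begin{equation}\label{eq.Bprime}
D_{\tau'}\le D\qquad\text{and}\qquad B(\tau')\le B(\tau)+\lambda D .
\end{equation}
Let $u_\ell=\log n_\ell$. Put $U_\ell=u_\ell$ if $I_\ell$ is crossing, and $U_\ell=\log|J|$ if $I_\ell$ lies in the cell $J$. The bounds on the lengths give
\begin{equation}\label{eq.Wprime}
W(\tau')\le\sum_{\ell=1}^{D-1}|U_{\ell+1}-U_\ell|+D\log3 .
\end{equation}

\subsubsection{Types}

Let $j_\ell=\lfloor\log_2n_\ell\rfloor$. The \emph{anchor} $a_\ell$ of a crossing segment $I_\ell$ is the first change-point $a$ of $\rho$ such that $\{a,a+1\}\subset I_\ell$. Such a segment contains at least one of the intervals $(a_\ell-2^{j_\ell-1},a_\ell]$ and $(a_\ell,a_\ell+2^{j_\ell-1}]$. We call the first one that it contains its \emph{base}.

The \emph{type} $\ft$ of $\tau$ consists of:
\begin{itemize}
\item the number $D$ and the scales $j_1,\dots,j_D$;
\item the word obtained by listing the change-points of $\tau$ and $\rho$ in increasing order and labelling each one ``$\tau$'', ``$\rho$'' or ``both'';
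\item for each crossing segment, the side of the anchor on which its base lies.
\end{itemize}
The type determines which segments are inner, their cells, and all anchors and bases. Give it the weight
\[
x_\ft=\gamma^2\sum_{\ell=1}^{D-1}|j_{\ell+1}-j_\ell|+D\log\frac{162}{\gamma^2}+2D_\rho+y .
\]
The differences $j_{\ell+1}-j_\ell$ determine the scales, because $\sum_\ell2^{j_\ell}\le n<2\sum_\ell2^{j_\ell}$. For given $D$ there are at most $3^{D+D_\rho}$ words and $2^D$ choices of sides. Since $\sum_{z\in\mathbb Z}\e^{-\gamma^2|z|}\le3/\gamma^2$, we obtain
\begin{equation}\label{eq.kraft}
\sum_\ft\e^{-x_\ft}\le\e^{-y}\sum_{D\ge1}9^{-D}=\frac{\e^{-y}}8 .
\end{equation}
Moreover $|j_{\ell+1}-j_\ell|\le1+2|u_{\ell+1}-u_\ell|$. With \eqref{eq.rho}, this gives, for every $\tau$ of type $\ft$,
\begin{equation}\label{eq.x}
\sigma^2x_\ft\le4\gamma^2\bigl[B(\tau)+\sigma^2W(\tau)\bigr]+L\sigma^2D+\sigma^2y .
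\end{equation}
So $\sigma^2x_\ft/\gamma$ is negligible. We now fix a type $\ft$ and work simultaneously with all $\tau$ of that type.

\subsubsection{Crossing segments}

For a crossing segment $I=I_\ell$, let $A_\ell$ be the set of $i\in(0,n]$ with $|i-a_\ell|<2^{j_\ell+1}$ that lie strictly between the previous and the next anchor, when these exist. This interval depends only on $\ft$, it contains $I$, and $|A_\ell|\le4n_\ell$. Hence $T_I\le4T^*_{A_\ell}$.

Let $f$ be the average of $\ms$ on the base, which also depends only on $\ft$. The base has at least $n_\ell/4$ points, so
\[
n_\ell\|\bar\mu_I-f\|^2\le4B_I\qquad\text{and}\qquad\sum_{i\in I}\|\ms_i-f\|^2\le5B_I .
\]
Apply \eqref{eq.Z} and Lemma~\ref{lem.basic}(iii) with $A=A_\ell$, $a=a_\ell$ and $\beta=\gamma$. We get
\[
|Z_I|\le5\gamma B_I+\gamma^{-1}\sigma^2(2+\zeta_\ell)+2\sqrt{B_IT_I}
\le6\gamma B_I+\gamma^{-1}\bigl[\sigma^2(2+\zeta_\ell)+T_I\bigr].
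\]
By Lemma~\ref{lem.basic}(ii),
\[
T_I+|Z_I|\le6\gamma B_I+c\gamma^{-1}\bigl[V+\sigma^2(\zeta_\ell+\zeta'_\ell)\bigr],
\]
where $\zeta_\ell,\zeta'_\ell$ are standard and depend only on $\ft$ and $(\eps_i)_{i\in A_\ell}$.

Number the crossing segments from left to right. The intervals $A_\ell$ of odd rank are pairwise disjoint, and so are those of even rank. Four applications of Lemma~\ref{lem.basic}(iv) show that, outside an event of probability $4\e^{-x_\ft}$,
\begin{equation}\label{eq.cross}
\sum_{I\text{ crossing}}(T_I+|Z_I|)\le6\gamma B(\tau)+c\gamma^{-1}(VD+\sigma^2x_\ft).
\end{equation}
The right-hand side is negligible.

\subsubsection{Counting the inner segments}

For an inner segment $I_\ell$, let $g_\ell=\lceil\gamma^22^{j_\ell}\rceil$. Its \emph{core} $K_\ell\subset I_\ell$ is obtained by rounding $\tau_{\ell-1}$ up and $\tau_\ell$ down to multiples of $g_\ell$. At most $g_\ell-1<\gamma^2n_\ell$ points are lost at each end, so $K_\ell\neq\emptyset$. Let $N_\ft$ be the number of distinct families $(K_\ell)_{\ell\text{ inner}}$ produced by the segmentations of type $\ft$.

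\begin{lemma}\label{lem.count}
For every $\tau$ of type $\ft$, we have $2\log N_\ft\le W(\tau)-W(\tau')+LD$.
\end{lemma}

\begin{proof}
Fix $\tau$ of type $\ft$. In any segmentation of this type, the $\ell$-th length is less than $2n_\ell$.

Consider an occupied cell $J$, in which the inner segments of $\tau$ have lengths $m_1,\dots,m_q$. If the run is immediately preceded by a crossing segment, let $m_0$ be the minimum of $|J|$ and the length of that segment. Otherwise let $m_0=m_1$. Define $m_{q+1}$ symmetrically. Then $|J|\le\sum_{s=0}^{q+1}m_s$, so the largest of these numbers, say $m_{s^*}$, is at least $|J|/(q+2)$.

We count the possible cores in $J$ for segmentations of type $\ft$. The left endpoint of the first inner segment is within $2m_0$ of the left endpoint of $J$. For $s\ge2$, once the $(s-1)$-th core is known, the left endpoint of the $s$-th segment lies in a known range of length $2m_{s-1}$. The mesh of the $s$-th core is at least $\gamma^2m_s/2$, and its length is less than $2m_s$. Hence there are at most $L\max\{1,m_{s-1}/m_s\}$ choices for this core. Proceeding from the right instead gives $L\max\{1,m_{s+1}/m_s\}$ choices.

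Choose the cores with $s\le s^*$ from the left and the others from the right. The logarithm of the number of possibilities in $J$ is at most
\[
Lq+\sum_{s=1}^{s^*}\Bigl(\log\frac{m_{s-1}}{m_s}\Bigr)_++\sum_{s=s^*}^{q}\Bigl(\log\frac{m_{s+1}}{m_s}\Bigr)_+ .
\]
Use $2z_+=|z|+z$, telescope, and use $m_{s^*}\ge|J|/(q+2)$. Twice the last display is then at most
\[
Lq+\sum_{s=1}^{q-1}\Bigl|\log\frac{m_{s+1}}{m_s}\Bigr|
+\Bigl(\Bigl|\log\frac{m_1}{m_0}\Bigr|+\log\frac{m_0}{|J|}\Bigr)
+\Bigl(\Bigl|\log\frac{m_q}{m_{q+1}}\Bigr|+\log\frac{m_{q+1}}{|J|}\Bigr).
\]
Sum this over the occupied cells. Assign each term of the middle sum to its change-point, and the two brackets to the two ends of the run. The points $0$ and $n$ receive nonpositive amounts. We claim that the change-point between $I_\ell$ and $I_{\ell+1}$ receives at most
\[
d_\ell:=|u_{\ell+1}-u_\ell|-|U_{\ell+1}-U_\ell| .
\]
There are four cases.
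\begin{itemize}
\item If both segments are crossing, it receives $0=d_\ell$.
\item If both are inner in the same cell, it receives $|u_{\ell+1}-u_\ell|=d_\ell$.
\item If they are inner in different cells, it receives $(u_\ell-U_\ell)+(u_{\ell+1}-U_{\ell+1})$. This is at most $d_\ell$ by the triangle inequality, since $u\le U$.
\item If $I_\ell$ is crossing and $I_{\ell+1}$ is inner, it receives $|u_{\ell+1}-v|+v-U_{\ell+1}$, where $v=\min\{u_\ell,U_{\ell+1}\}$. This equals $d_\ell$, because $u_\ell=U_\ell$ and $u_{\ell+1}\le U_{\ell+1}$. The reverse order is symmetric.
\end{itemize}
Thus $2\log N_\ft\le\sum_\ell d_\ell+LD$, and \eqref{eq.Wprime} concludes the proof.
\end{proof}

Since $N_\ft\ge1$, the lemma and \eqref{eq.Bprime} prove \eqref{eq.prune}.

\subsubsection{Inner segments: the quadratic term}

Fix one of the $N_\ft$ families of cores. Let $G_\ell^+$ consist of the $g_\ell-1$ points that follow $K_\ell$, truncated so as not to reach the next core or leave $(0,n]$. Define $G^-_\ell$ symmetrically. Each of the three families $(K_\ell)$, $(G_\ell^+)$ and $(G^-_\ell)$ consists of pairwise disjoint intervals.

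For every $\tau$ with these cores, $K_\ell\subset I_\ell\subset G_\ell^-\cup K_\ell\cup G_\ell^+$ and $|G^\pm_\ell|\le\gamma^2n_\ell$. Therefore
\[
\sqrt{T_{I_\ell}}\le\sqrt{T_{K_\ell}}+\gamma\sqrt{T^*_{G_\ell^-}}+\gamma\sqrt{T^*_{G_\ell^+}},
\qquad\text{so}\qquad
T_{I_\ell}\le(1+\gamma)T_{K_\ell}+4\gamma\bigl(T^*_{G_\ell^-}+T^*_{G_\ell^+}\bigr).
\]
Apply Lemma~\ref{lem.basic}(i) and (iv) with $\beta=\gamma$ to the first family. Apply (ii) and (iv) with $\beta=1$ to the other two. In all three cases take $x=x_\ft+\log N_\ft$. After a union bound over the families of cores, we find that outside an event of probability $3\e^{-x_\ft}$,
\[
\sum_{I\text{ inner}}T_I\le(2+c\gamma)\sigma^2(x_\ft+\log N_\ft)+LVD .
\]
By Lemma~\ref{lem.count}, \eqref{eq.x} and $W(\tau')\ge0$, it follows that
\begin{equation}\label{eq.inner}
\sum_{I\text{ inner}}T_I-\sigma^2\bigl[W(\tau)-W(\tau')\bigr]\quad\text{is negligible.}
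\end{equation}

\subsubsection{Inner segments: the linear term}

For the inner segments $I$ of a cell $J$, use \eqref{eq.Z} with $f=\bar\mu_J$. Since $|I|\,\|\bar\mu_I-\bar\mu_J\|^2\le B_J\le\lambda$, the second term of \eqref{eq.Z} is at most $\sqrt{\lambda T_I}\le\gamma T_I+\lambda/\gamma$ in absolute value.

The first terms add up to a sum over the whole run, which is the difference of two initial parts of $J$. Apply Lemma~\ref{lem.basic}(iii) with $A=J$, $\beta=1$ and $a$ the first point of $J$. It bounds this sum in absolute value by $2\lambda+2\sigma^2(2+\zeta_J)$.

The occupied cells are disjoint, are determined by $\ft$, and number at most $D$. By Lemma~\ref{lem.basic}(iv), outside an event of probability $\e^{-x_\ft}$,
\begin{equation}\label{eq.innerZ}
\Bigl|\sum_{I\text{ inner}}Z_I\Bigr|\le\gamma\sum_{I\text{ inner}}T_I+4\sigma^2x_\ft+L\sigma^2D .
\end{equation}
The right-hand side is negligible by \eqref{eq.x} and \eqref{eq.inner}.

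For each type we have excluded a probability of at most $8\e^{-x_\ft}$. By \eqref{eq.kraft}, the bounds \eqref{eq.cross}, \eqref{eq.inner} and \eqref{eq.innerZ} hold for all $\tau$ with probability at least $1-\e^{-y}$. Choosing $\gamma$ as a small numerical multiple of $\eta$ gives \eqref{eq.main}. \qed

\subsection{Proof of Theorem~\ref{thm.oracle}}

\paragraph{Part (a).}
Let $C'=C/(C-1)$ and $\eta<1/(6C')$, and take $L\ge L_\eta/\eta$. We work on the event of Proposition~\ref{pro.main}. Put $z=L_\eta\sigma^2y$ and $H=B+p$. The condition on the penalty gives, for all $\tau$,
\[
r(\tau)\le\eta H(\tau)+z\qquad\text{and}\qquad Q(\tau)\le p(\tau)/C+r(\tau).
\]
Let $\Gamma=B(\tauh)+(1-1/C)p(\tauh)$. Then $H(\tauh)\le C'\Gamma$, so $r(\tauh)\le\eta C'\Gamma+z$. From $\Psi(\tauh)\le\Psi(\tau)$ we get $\Gamma\le H(\tau)+2r(\tau)+3r(\tauh)$. Hence
\begin{equation}\label{eq.Gamma}
\Gamma\le\frac{(1+2\eta)H(\tau)+5z}{1-3\eta C'}\qquad\text{for all }\tau .
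\end{equation}
On the other hand,
\[
n\cR(\mh_{\tauh})\le B(\tauh)+p(\tauh)/C+r(\tauh)\le\bigl(\kappa(C)+\eta C'\bigr)\Gamma+z .
\]
Choosing $\eta$ small in terms of $(C,\delta)$, and then $L$ large, proves \eqref{eq.oracle}.

\paragraph{Part (b).}
We also compare $\tauh$ with $\tauh'$, its image under the map of Proposition~\ref{pro.main}. By \eqref{eq.prune}, $B(\tauh')-B(\tauh)\le r(\tauh)$ and $r(\tauh')\le3r(\tauh)$. So $\Psi(\tauh)\le\Psi(\tauh')$ implies
\[
p(\tauh)-p(\tauh')-Q(\tauh)\le B(\tauh')-B(\tauh)+2Z(\tauh')-2Z(\tauh)\le9r(\tauh).
\]
The form of $\penW$, the inequality $D_{\tauh'}\le D_{\tauh}$ and \eqref{eq.main} give
\[
p(\tauh)-p(\tauh')\ge C\sigma^2\bigl[W(\tauh)-W(\tauh')\bigr]\ge C\bigl[Q(\tauh)-r(\tauh)\bigr].
\]
Thus $(C-1)Q(\tauh)\le(C+9)r(\tauh)$, and
\[
n\cR(\mh_{\tauh})=B(\tauh)+Q(\tauh)\le\Gamma+\frac{C+9}{C-1}\,(\eta C'\Gamma+z).
\]
We conclude with \eqref{eq.Gamma}, again choosing $\eta$ small and then $L$ large.

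\paragraph{Part (c).}
Choose $\eta$ so that $\theta=(1+\eta)/C<1/4$. Apply Proposition~\ref{pro.main} to the same noise with the signal replaced by $0$, and use \eqref{eq.W}. If $L\ge(L_\eta+2)/\theta$, then with probability at least $1-\e^{-y}$,
\[
Q(\omega)\le\theta p(\omega)+z\qquad\text{for all }\omega\in\cT_n,\qquad\text{where }z=L_\eta\sigma^2y .
\]
Fix $\tau$, and let $\omega$ be the segmentation whose change-points are those of $\tau$ together with those of $\tauh$. Every subset of $\{1,\dots,n-1\}$ of size $D_\omega-1$ is the union of a set of size $D_\tau-1$ and a set of size $D_{\tauh}-1$. It follows that $p(\omega)\le p(\tau)+p(\tauh)$.

Set $b=\|(\Pi_\omega-\Pi_\tau)\ms\|$, $\nu=\|\Pi_\omega\eps\|$ and $s=\sqrt{p(\tau)+z}$. Comparing $\tauh$ with $\omega$ in \eqref{eq.tauh} gives $\|(\Pi_\omega-\Pi_{\tauh})Y\|^2\le p(\omega)-p(\tauh)\le p(\tau)$. By Pythagoras' theorem,
\begin{equation}\label{eq.sharp}
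n\cR(\mh_{\tauh})=B(\omega)+\|\Pi_\omega\ms-\Pi_{\tauh}Y\|^2\le B(\tau)-b^2+(\nu+s)^2 .
\end{equation}
Comparing $\tauh$ with $\tau$ gives
\[
p(\tauh)-p(\tau)\le\|\Pi_{\tauh}Y\|^2-\|\Pi_\tau Y\|^2\le\|(\Pi_\omega-\Pi_\tau)Y\|^2\le(b+\nu)^2 .
\]
Hence $\nu^2\le\theta[p(\tau)+p(\tauh)]+z\le\theta(b+\nu)^2+s^2$. Taking square roots, $\nu\le\alpha b+2s$ with $\alpha=\sqrt\theta/(1-\sqrt\theta)<1$. Since $(\alpha b+3s)^2-b^2\le9s^2/(1-\alpha^2)$ for every $b$, inequality \eqref{eq.sharp} yields
\[
n\cR(\mh_{\tauh})\le B(\tau)+\frac{9\,[p(\tau)+z]}{1-\alpha^2}. \tag*{\qed}
\]

\section{Conclusion}\label{sec.conclusion}

We have identified the minimal coefficient and the best leading constant for KCP, and we have given a penalty that reaches the minimax constant. Three questions remain.

\paragraph{Lower-order terms.}
Our thresholds concern $c_1$, with $c_2$ large enough. The constant $L$ has not been optimized and should not be used to calibrate $c_2$. We do not claim that the value $4$ in Theorem~\ref{thm.oracle}(c) is optimal. For a fixed even $D\ge4$, our bounds only place the minimax constant between $D-2$ and $D-1$.

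\paragraph{Data-driven calibration.}
The parameter $\sigma_k$ is known from the kernel, but it is a worst case over distributions. Theorems~\ref{thm.oracle} and~\ref{thm.minpen} support the factor two of the slope heuristics. They do not prove that the empirical slope estimates the minimal coefficient.

\paragraph{Heteroscedastic and dependent data.}
Assumption \eqref{SG} uses one pair $(\sigma,V)$ for the whole series. Penalties that follow the local noise level, and exact constants under dependence, are left open.

\appendix

\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem.basic}}\label{app.lemma}

In (i)--(iii), we take for $\zeta$ the smallest nonnegative number that makes the inequality true, and we bound its tail.

(i) Use \eqref{SG} and $(\sqrt V+\sigma\sqrt{2x})^2\le(1+\beta^{-1})V+2(1+\beta)\sigma^2x$.

(ii) Every $S_I$ with $I\subset A$ is the difference of two initial sums of $A$. The L\'evy--Ottaviani inequality and \eqref{SG} give $\P(T_A^*>36(\sqrt V+\sigma\sqrt{2x})^2)\le3\e^{-x}$. Replace $x$ by $x+\log3$ and use $\sigma^2\le V$.

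(iii) Let $t=2\beta/\sigma^2$. Consider the sums that start at $a$ and run to the right, or start at $a-1$ and run to the left, with either sign. In each of these four cases,
\[
\exp\Bigl(t\sum_i\bigl[\pm\langle h_i,\eps_i\rangle-\beta\|h_i\|^2\bigr]\Bigr)
\]
is a supermartingale by \eqref{SG}. By Ville's inequality, the sum in the exponent ever exceeds $x/t$ with probability at most $\e^{-x}$. Adding the two directions, the inequality of (iii) holds with $x$ in place of $2+\zeta$ outside an event of probability $4\e^{-x}$. Finally, $\log4<2$.

(iv) A standard variable satisfies $\E\exp(\zeta/(1+\beta))\le1+\beta^{-1}$. Apply Markov's inequality. \qed

\subsection{Proof of Theorem~\ref{thm.minpen}}

In (S2), write $Y_i=h_0+\sigma\xi_ih_1$, where $\|h_1\|=1$ and $\xi_i\in\{-1,1\}$. This reduces the problem to real data. When $\E\xi_i=0$, the noise has optimal sub-Gaussian constant $\sigma^2$, as in (S1).

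We use a version of the law of \citet{ER}: for $N$ i.i.d.\ copies of this noise and every $0<s<\sigma$,
\begin{equation}\label{eq.ER}
\P\Bigl(\max_{I\subset(0,N]}T_I\ge2s^2\log N\Bigr)\xrightarrow[N\to\infty]{}1 .
\end{equation}
To prove it, take $t\in(s,\sigma)$. Let $\Lambda$ be the log-Laplace transform of the noise and $\Lambda^*$ its Legendre transform. Some $x\ne0$ satisfies $\Lambda^*(x)<x^2/(2t^2)$, since otherwise convex duality would give $\Lambda(u)\le t^2u^2/2$ for all $u$. Let $m=\lceil2s^2x^{-2}\log N\rceil$. By Cram\'er's theorem, for large $N$, a block $I$ of length $m$ satisfies $T_I\ge mx^2$ with probability at least $\e^{-mx^2/(2t^2)}$. This is of order $N^{-s^2/t^2}$, and there are $\lfloor N/m\rfloor$ independent blocks. This proves \eqref{eq.ER}.

\paragraph{Part (a).}
Take the centered i.i.d.\ data above, so that $B=Z=0$. Choose $s<\sigma$ and $\gamma>0$ with $c_1<(1-2\gamma)s^2$. Fix $N$ so large that the probability in \eqref{eq.ER} exceeds $1-\gamma$ and
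\[
(1-2\gamma)s^2\log N>c_1\log(\e N/2)+c_2 .
\]
Cut the sample into blocks of length $N$. Let the change-points of $\tau^\circ$ be the endpoints of the maximizing interval of each block. There are at most $2n/N$ of them, so
\[
p(\tau^\circ)\le\frac{2n}N\bigl[c_1\log(\e N/2)+c_2\bigr]+c_2 .
\]
By the law of large numbers, $Q(\tau^\circ)\ge(2n/N)(1-2\gamma)s^2\log N$ with probability tending to one. On this event, for some $c>0$ and large $n$,
\[
n\cR(\mh_{\tauh})=Q(\tauh)\ge-\Psi(\tauh)\ge-\Psi(\tau^\circ)\ge cn .
\]

\paragraph{Part (b).}
By scaling, assume $\sigma=1$. Choose $b$ with $2(C-1)<b<2/\kappa$. Then choose $\gamma>0$ with
\[
2(C-1)+\gamma<\min\{b,C\}\qquad\text{and}\qquad\kappa b<2-\gamma .
\]
Let $n_0=\lfloor n/2\rfloor$. Let the mean be $0$ on $(0,n_0]$ and $2\sqrt{b\log(n)/n}$ on $(n_0,n]$. The one-segment segmentation $\tau^1$ has $B(\tau^1)=(b+o(1))\log n$, and $B(\tau)\le B(\tau^1)$ for all $\tau$.

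Let $T^\dagger$ be the maximum of $T_{(a,a']}$ over the intervals with $a$ or $a'$ in $\{0,n_0,n\}$. Lemma~\ref{lem.basic}(ii), applied to $O(\log n)$ intervals of geometrically increasing lengths, gives $T^\dagger=O_{\P}(\log\log n)$. The vector $\ms-\Pi_\tau\ms$ is supported by two intervals that meet at $n_0$, and it is constant on each. Hence
\[
\sup_\tau|Z(\tau)|\le\sqrt{2T^\dagger B(\tau^1)}=o_{\P}(\log n).
\]
Also $Q(\tau)\le2T^\dagger$ when $D_\tau\le2$. Consequently, uniformly over $D_\tau\le2$,
\[
\Psi(\tau)\ge(\min\{b,C\}-o_{\P}(1))\log n .
\]

Let $N=\lfloor n/\log n\rfloor$. By \eqref{eq.ER}, with probability tending to one, some interval $I\subset(n_0-N,n_0]$ has $T_I\ge(2-\gamma)\log n$. Let $\tau^\circ$ have the endpoints of $I$ as change-points. Then $B(\tau^\circ)\le4b$ and $p(\tau^\circ)=2C\log n+O(1)$, so
\[
\Psi(\tauh)\le\Psi(\tau^\circ)\le\bigl(2(C-1)+\gamma+o_{\P}(1)\bigr)\log n .
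\]
Therefore $D_{\tauh}\ge3$ with probability tending to one. In that case $p(\tauh)\ge2C\log n-O(1)$; for $D_{\tauh}\ge n-1$ this uses $c_2>0$. It follows that
\[
n\cR(\mh_{\tauh})\ge Q(\tauh)\ge p(\tauh)+2Z(\tauh)-\Psi(\tauh)\ge(2-\gamma-o_{\P}(1))\log n .
\]
Finally, $n\cR(\mh_{\tau^1})+p(\tau^1)=(b+o_{\P}(1))\log n$, and $\kappa b<2-\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm.minimax}}\label{app.minimax}

\paragraph{Upper bound.}
Both models satisfy \eqref{SG} with $V=2\sigma^2$. Integrating Theorem~\ref{thm.oracle}(b) over $y$ gives, on $\Theta_n(D,w)$,
\[
n\,\E\,\cR(\mh_{\tauh})\le(1+\delta)(C\sigma^2w+c_2D)+L\sigma^2 .
\]
Since $w/D\to\infty$, it suffices to take $C-1$ and $\delta$ small.

\paragraph{Lower bound.}
We adapt the classical sparse-means argument \citep{DJHS}, with blocks in place of coordinates. Restrict the model to $Y_i=h_0+s\xi_ih_1$, with $\|h_1\|=1$ and $\E\xi_i=\theta_i$. In the Gaussian model, $s=\sigma$ and $\xi_i\sim\mathcal N(\theta_i,1)$. In the kernel model, $\xi_i\in\{-1,1\}$ and $s$ can be arbitrarily close to $\sigma_k$. Projecting onto this line turns any estimator $\mh$ into an estimator $\widehat\theta$ with $n\cR(\mh)\ge s^2\|\widehat\theta-\theta\|^2$.

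Let $q=(D-1)/2$ and $N=\e^{w/(D-1)}$, so that $N\to\infty$ and $N\le n/q$. Split $(0,n]$ into $q$ groups with lengths in $[n/(2q),2n/q]$, and put
\[
m=\Bigl\lceil\frac{4n\log^2N}{qN}\Bigr\rceil,\qquad N'=\Bigl\lfloor\frac{N}{10\log^2N}\Bigr\rfloor-2 .
\]
Each group contains $N'$ disjoint blocks of length $m$ that are at distance at least $m$ from its ends. Fix $\gamma\in(0,1)$ and set $\mathcal E=2(1-\gamma)\log N'$.

Independently in each group, choose one block uniformly. Set $\theta_i=\sqrt{\mathcal E/m}$ on the chosen blocks and $\theta_i=0$ elsewhere. This value tends to zero because $m\ge\log^2N$. The signal has $D$ segments, and those outside the chosen blocks have lengths in $[m,mN]$. So $W\le2q\log N=w$, and the prior is supported by $\Theta_n(D,w)$.

Fix a group and condition on the choices in the other groups. Let $P_j$ be the law of the data when block $j$ is chosen, and $P_0$ the law when $\theta$ vanishes on the group. Under $P_j$, the variable $\log(dP_j/dP_0)$ has mean $(1+o(1))\mathcal E/2$ and variance $O(\mathcal E)$. By Chebyshev's inequality, $dP_j/dP_0\le N'^{\,1-\gamma/2}$ with $P_j$-probability $1-o(1)$.

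Let $\mathcal A$ be the set of blocks of the group on which $\sum_i\widehat\theta_i^{\,2}\ge\gamma^2\mathcal E$. Replace it by $\emptyset$ if it has more than $1+\gamma^{-2}$ elements. If block $j$ is chosen and the squared error on the group is less than $(1-\gamma)^2\mathcal E$, then $j\in\mathcal A$. However,
\[
\frac1{N'}\sum_jP_j(j\in\mathcal A)\le o(1)+N'^{-\gamma/2}\,\E_{P_0}|\mathcal A|=o(1),
\]
uniformly over estimators. Summing over the groups, the Bayes risk satisfies
\[
n\,\E\,\cR(\mh)\ge(1-o(1))\,s^2q(1-\gamma)^2\mathcal E=(1-o(1))\,s^2(1-\gamma)^3w .
\]
Let $\gamma\to0$ and $s\to\sigma$. \qed

\medskip
For $D=3$, these signals satisfy $B(\tau^1)+p(\tau^1)\le s^2\mathcal E+c_2$, with either penalty. Every estimator has $n\,\E\,\cR(\mh)\ge(1-o(1))(1-\gamma)^2s^2\mathcal E$ for one of them. So \eqref{eq.oracle} cannot hold with a leading constant below one.

\section{Classical inequalities}\label{app.classical}

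We used the following results. The first three can be found in \citet{BLM}.
\begin{itemize}
\item \emph{Hoeffding's lemma.} A centered variable $\xi$ with values in an interval of length $2a$ satisfies $\E\,\e^{\xi}\le\e^{a^2/2}$.
\item \emph{Bounded differences.} If a function $f$ of $m$ independent variables changes by at most $2a$ when one variable changes, then $\P(f>\E f+a\sqrt{2mx})\le\e^{-x}$.
\item \emph{Gaussian concentration.} A centered Gaussian vector $G$ with covariance $\Sigma$ satisfies $\P(\|G\|>\E\|G\|+\sqrt{2x\|\Sigma\|_{\mathrm{op}}})\le\e^{-x}$.
\item \emph{L\'evy--Ottaviani} \citep[Proposition~1.1.1]{KW}. The partial sums $S_j$ of independent vectors satisfy $\P(\max_j\|S_j\|>3t)\le3\max_j\P(\|S_j\|>t)$.
\item \emph{Ville.} A nonnegative supermartingale started at $1$ ever exceeds $\e^x$ with probability at most $\e^{-x}$.
\item \emph{Cram\'er} \citep[Corollary~2.2.19]{DZ}. For sums $S_m$ of centered i.i.d.\ real variables and $x>0$, $m^{-1}\log\P(S_m\ge mx)\to-\Lambda^*(x)$.
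\end{itemize}

To check the examples, note that $\E\sqrt{T_I}\le\max_i(\E\|\eps_i\|^2)^{1/2}$. If each $Y_i$ lies in a set of diameter $2\sigma$, the first two results give \eqref{SG} for any $V\ge\max\{\sigma^2,\max_i\E\|\eps_i\|^2\}$. In this case $\E\|\eps_i\|^2=\frac12\E\|Y_i-Y_i'\|^2\le2\sigma^2$, where $Y_i'$ is an independent copy of $Y_i$. Also $\E\|\eps_i\|^2\le M^2$ when $\|Y_i\|\le M$. This proves Example~\ref{ex.bounded}. Example~\ref{ex.gauss} follows from Gaussian concentration applied to $S_I/\sqrt{|I|}$. Example~\ref{ex.real} follows from the Chernoff bound $\P(\sqrt{T_I}>t)\le2\e^{-t^2/(2\sigma^2)}$.

\end{document}
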